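\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cft}{\mathrm{cf2}}
\newcommand{\grd}{\mathrm{grd}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\tar}{\mathrm{tar}}

\title{Reactive attacks and the signatures of cf2,\\ resolution-based grounded, and complete semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the families of sets which are the cf2 extensions, or the resolution-based grounded extensions, of a finite argumentation framework. This answers two questions of Baumann and Strass. We then show that recognizing either kind of family is NP-complete, and that the same holds for families of complete extensions. The constructions use arguments which are never accepted and act like reactive arrows, i.e.\ like attacks which other attacks can switch off.
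\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This paper has two goals:
\begin{enumerate}
\item[(1)] to prove representation theorems for the cf2 and the resolution-based grounded semantics of abstract argumentation,
\item[(2)] to determine the complexity of the representation problem for these two semantics, and for complete semantics.
\end{enumerate}

An argumentation framework \cite{Dun95} is a directed graph, whose arrows are read as attacks. A semantics $\sigma$ assigns to a framework $F$ a family $\sigma(F)$ of sets of arguments, called extensions. The \emph{signature} $\Sigma_\sigma$ is the class of all families $\sigma(F)$. What makes a signature hard to describe is that $F$ may contain any number of \emph{hidden} arguments. These belong to no extension, so the family does not show them, yet they take part in the evaluation.

Our method has a parallel in the reactive preferential structures of Gabbay and Schlechta \cite{GS08}. There, an arrow can itself be the target of an arrow, and so be effective in one context and ineffective in another. They obtain representation by giving each context its own copies of arrows, and cancelling these by higher arrows where they are not wanted.

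Dung's frameworks have no higher arrows. But a self-attacking argument $h$ behaves like a bundle of arrows into its targets, and an attack on $h$ behaves like a higher arrow against this bundle. We call such an $h$ a \emph{switch}. For cf2, a switch will hold a strongly connected component together in just one context. For resolution-based grounded semantics, it will stop the evaluation in just one context. For complete semantics, it will withhold defence.

In each case, switches can do all that hidden arguments can do, and we are left with a condition on the visible arguments alone. The remaining freedom lies in the direction of the visible attacks, and this choice turns out to be NP-hard.

\subsection{Introduction to signatures}

The study of signatures was begun by Dunne, Dvo\v{r}\'ak, Linsbichler, and Woltran \cite{DDLW15}. They characterized the signatures of, among others, naive, stable, stage, admissible, preferred, and semi-stable semantics, by conditions which can be tested in polynomial time. For complete semantics, they gave necessary conditions, and showed that these do not suffice. The signature of resolution-based grounded semantics was compared with others in \cite{DLOW14}, without an exact description. Baumann and Strass \cite{BS15} then listed the signatures of complete, cf2, and resolution-based grounded semantics as an open problem.

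For complete semantics, a characterization by the existence of a suitable set of removed attacks is, to our knowledge, contained in a report of Linsbichler \cite{Lin18}. We have not been able to consult it, and Proposition \ref{prop:com} below should be regarded as a variant of that result. We prove it because we need a polynomially checkable form. We know of no earlier characterization for the other two semantics, and of no earlier hardness result for any of the three. The results of \cite{LPS16} concern a different problem, where three-valued interpretations are given and no arguments may be added.

Two ingredients are borrowed. Self-attacking auxiliary arguments already occur in the canonical frameworks of \cite{DDLW15}, and the coding of attacks as arguments is familiar from meta-argumentation, see \cite{BGTV09}.

\subsection{Purpose of this paper}

The following table summarizes what we prove. Here $\cS$ is the given family, and $A$ its union. All frameworks are finite.

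\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Semantics & Characterization & Hidden arguments & Recognition\\
\hline
$\cft$ & Theorem \ref{thm:cf2} & $|A|\cdot|\cS|$ suffice & NP-complete\\
\hline
$\grd^*$ & Theorem \ref{thm:res} & $|\cS|$ suffice & NP-complete\\
\hline
$\com$ & Proposition \ref{prop:com} & no polynomial bound & NP-complete\\
\hline
\end{tabular}
\end{center}

Thus, unless $\mathrm{P}=\mathrm{NP}$, none of the three signatures has a description by polynomially testable conditions, such as those of \cite{DDLW15}. For complete semantics, we also find the exact threshold: recognition is polynomial for sets of size at most 3, and NP-complete for sets of size at most 4.

\section{Reactive arrows in argumentation frameworks}

\subsection{Introduction}

\begin{definition}
A \emph{framework} is a pair $F=(V,\to)$, where $V$ is a finite, possibly empty, set, and $\to$ a binary relation on $V$. Let $X\subseteq V$.

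$F|X$ is the restriction of $F$ to $X$, and $X^+:=\{y:x\to y$ for some $x\in X\}$. Two arguments are \emph{adjacent} iff one attacks the other.

$X$ is \emph{conflict-free} iff $X\cap X^+=\emptyset$. A \emph{naive set of $X$} is a maximal conflict-free subset of $X$.

$X$ \emph{defends} $a$ iff all attackers of $a$ are in $X^+$. $\Gamma_F(X)$ is the set of arguments defended by $X$, and $\grd(F)$ is the least fixed point of $\Gamma_F$. $X$ is \emph{admissible} iff it is conflict-free and $X\subseteq\Gamma_F(X)$.
\end{definition}

\begin{definition}
(1) (\cite{Dun95}) $\com(F)$ is the family of conflict-free $E$ with $E=\Gamma_F(E)$. These are the \emph{complete} extensions.

(2) (\cite{BGG05}) ``Component'' will mean strongly connected component. If $F$ has at most one component, $\cft(F)$ is the family of naive sets of $V$. Otherwise, $E\subseteq V$ is in $\cft(F)$ iff, for every component $C$,
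\[E\cap C\in\cft\bigl(F|(C-(E-C)^+)\bigr).\]

(3) (\cite{BDG11}) A \emph{resolution} of $F$ results from deleting exactly one direction of every mutual attack between distinct arguments. $\grd^*(F)$ is the family of $\subseteq$-minimal sets among the $\grd(F')$, where $F'$ is a resolution of $F$. These are the \emph{resolution-based grounded} extensions.
\end{definition}

We use the following from \cite{Dun95}.

\begin{fact}\label{fact:dung}
(1) If $U$ is admissible and defends $a$, then $U\cup\{a\}$ is admissible. So every admissible set is contained in a complete extension.

(2) $\grd(F)$ is the least complete extension.

(3) If $F$ has no directed cycle, then $\grd(F)$ attacks every argument outside it.
\end{fact}

\begin{definition}
$\cS$ will always be a finite family of finite sets, called its \emph{members}, and $A:=\bigcup\cS$. Two elements of $A$ are \emph{compatible} iff some member contains both. Otherwise they \emph{clash}.
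\end{definition}

So, in a framework where all members are conflict-free, compatible arguments are not adjacent. We will use this tacitly.

\subsection{Switches}

\begin{definition}
Let $G=(A,R)$ be a framework. A \emph{switch} over $G$ is a new argument $h$, together with sets $\off(h),\tar(h)\subseteq A$. To \emph{add} $h$ to $G$ is to add this argument and the attacks
\[h\to h,\qquad x\to h\ \ (x\in\off(h)),\qquad h\to a\ \ (a\in\tar(h)).\]
\end{definition}

In the language of \cite{GS08}, $h$ stands for level 1 arrows into $\tar(h)$, and each $x\to h$ for a level 2 arrow.

\begin{fact}\label{fact:switch}
A conflict-free set neither contains nor defends a switch.
\end{fact}

\begin{proof}
The first part is clear. If $X$ defends $h$, then $x\to h$ for some $x\in X$, as $h\to h$. But then $X$ must attack $x$, too.
\end{proof}

\subsection{Plans}

Both cf2 and $\grd^*$ can be evaluated one piece at a time. A plan records such an evaluation, but does not ask that the pieces be components.

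\begin{definition}
Let $F=(V,\to)$ be a framework.

(1) A \emph{block} of $X\subseteq V$ is a non-empty $B\subseteq X$ which receives no attack from $X-B$. It is a \emph{tree block} iff $\to$ is irreflexive and symmetric on $B$, and the resulting undirected graph is a tree. A single point counts as a tree.

(2) A \emph{plan} in $F$ is a finite rooted tree, whose nodes $\nu$ carry a set $X_\nu$ of \emph{open} arguments and a set $Y_\nu$ of \emph{accepted} arguments, as follows.

(2.1) At the root, $X_\nu=V$ and $Y_\nu=\emptyset$.

(2.2) Every inner node $\nu$ carries a block $B_\nu$ of $X_\nu$. It has exactly one child $\nu'$ for each naive set $T$ of $B_\nu$, and
\[X_{\nu'}=X_\nu-(B_\nu\cup T^+),\qquad Y_{\nu'}=Y_\nu\cup T.\]

(3) The \emph{result} of the plan is $\{Y_\lambda:\lambda$ a leaf$\}$. The plan is \emph{exhaustive} iff $X_\lambda=\emptyset$ for all leaves $\lambda$. It is a \emph{tree plan} iff all its blocks are tree blocks.

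The root is at the top, and ``below'' includes equality.
\end{definition}

\begin{fact}\label{fact:plan}
In any plan, the following hold.

(1) The blocks along a branch are disjoint, and each $Y_\nu$ is conflict-free. If $\rho$ is strictly below $\nu$, then $Y_\rho\cap B_\nu$ is the naive set chosen at $\nu$ on the way to $\rho$.

(2) A leaf $\lambda$ is below $\nu$ iff $Y_\nu\subseteq Y_\lambda$.

(3) If $F$ has no self-attacks, every argument outside $X_\nu\cup Y_\nu$ is adjacent to an element of $Y_\nu$.

(4) An element of $B_\nu$ which does not attack itself belongs to $Y_\lambda$ for some leaf $\lambda$ below $\nu$.
\end{fact}

\begin{proof}
(1) A block is no longer open once it has been used, which gives the first and the last claim. An accepted argument attacks no later block, as its targets are removed. It is not attacked by a later block, by the definition of a block.

(2) One direction is trivial. If $\lambda$ is not below $\nu$, let $\mu$ be their last common ancestor. Then $Y_\nu\cap B_\mu$ and $Y_\lambda\cap B_\mu$ are distinct naive sets of $B_\mu$, so neither contains the other.

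(3) Such an argument is in $Y_\nu^+$, or in $B_\mu-T$ for an earlier block $B_\mu$ and the naive set $T$ chosen there. In the second case, use maximality of $T$.

(4) The element is in some naive set of $B_\nu$.
\end{proof}

The next lemma restates the recursive descriptions of \cite{BGG05} and \cite{BDG11} for a single block. We include a proof for convenience.

\begin{lemma}\label{lem:split}
Let $F=(V,\to)$. For a block $B$ of $V$ and a naive set $T$ of $B$, write $F_T:=F|(V-(B\cup T^+))$.

(1) If $F|B$ is strongly connected, then
\[\cft(F)=\{T\cup E:\ T\text{ a naive set of }B,\ E\in\cft(F_T)\}.\]

(2) If $B$ is a tree block, the same equation holds for $\grd^*$.

(3) If $V$ has no tree block, then $\grd^*(F)=\{\emptyset\}$.
\end{lemma}

\begin{proof}
(1) Fix $E\subseteq V$, and write $D':=D-(E-D)^+$. We show by induction on $|V|$: if $P$ is a partition of $V$ into unions of components, then
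\[E\in\cft(F)\quad\text{iff}\quad E\cap D\in\cft(F|D')\text{ for all }D\in P.\]
This is trivial if $P$ has at most one part. Otherwise, by the definition of cf2, it suffices to show for $D\in P$ that $E\cap D\in\cft(F|D')$ iff $E\cap C\in\cft(F|C')$ for all components $C\subseteq D$.

Both sides imply $E\cap D\subseteq D'$, so assume this. The non-empty sets $C\cap D'$ partition $D'$ into unions of components of $F|D'$, and
\[(C\cap D')-((E\cap D)-C)^+=C'.\]
So the induction hypothesis for $F|D'$ gives the equivalence. (If $C\cap D'=\emptyset$, then $C'=E\cap C=\emptyset$, and the condition for $C$ holds.)

Now apply this to the partition into $B$ and $V-B$. Here $B$ is a component, and $B'=B$.

(2) No attack between $B$ and $V-B$ is mutual. So a resolution $F'$ consists of an orientation of the tree $B$ and, independently, a resolution of $F|(V-B)$.

As $F'|B$ is acyclic, $T:=\grd(F'|B)$ attacks all of $B-T$. Thus $T$ is a naive set of $B$, and $T^+$ is the same in $F$ and $F'$. Let $W:=V-(B\cup T^+)$. As no attack enters $B$, we have $\grd(F')\cap B=T$, so $\grd(F')=T\cup Z$ for some $Z\subseteq W$. Moreover, for all $Z\subseteq W$,
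\[\Gamma_{F'}(T\cup Z)=T\cup\Gamma_{F'|W}(Z).\]
Indeed, $T$ is defended, nothing in $T^+$ is, and every attacker of $W$ from outside $W$ lies in $T^+$. Hence $\grd(F')=T\cup\grd(F'|W)$.

Every naive set $T$ of $B$ arises, by directing all edges at $T$ away from $T$, and it does so together with every resolution of $F_T$. Distinct naive sets are incomparable, so the minimal sets are as claimed.

(3) Consider the undirected graph of mutual attacks between distinct arguments, and a connected part $K$ of it (maximal, possibly a single point).

Case 1: some argument in $K$ attacks itself, or receives a non-mutual attack. Direct a spanning tree of $K$ away from this argument.

Case 2: otherwise, $K$ is a block of $V$ on which $\to$ is irreflexive and symmetric. It is not a tree block, so it contains a cycle. Direct the cycle cyclically, and reach the rest of $K$ by edges directed away from it.

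Direct the remaining edges arbitrarily. In the resulting resolution, every argument is attacked, so the grounded extension is empty.
\end{proof}

\begin{corollary}\label{cor:eval}
(1) Every $F$ has an exhaustive plan with strongly connected blocks. Every such plan has result $\cft(F)$.

(2) Every $F$ has a tree plan in which $X_\lambda$ has no tree block for any leaf $\lambda$. Every such plan has result $\grd^*(F)$.
\end{corollary}

\begin{proof}
For existence, use blocks of the required kind as long as there are any. In (1), note that every non-empty framework has a component which is not attacked from outside. The rest is Lemma \ref{lem:split} and induction on the plan.
\end{proof}

\section{Representation}

\subsection{Results on cf2 semantics}

The following example shows what we need switches for.

\begin{example}\label{ex:two}
Let $\cS:=\{\{x,y\},\{x,\bar y\},\{\bar x,y\}\}$, and let $R$ consist of $x\to\bar x$ and $y\to\bar y$. Then $\cft(A,R)=\{\{x,y\}\}$.

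But there is an exhaustive plan with result $\cS$. Begin with the block $\{x,\bar x\}$. After $x$, use the block $\{y,\bar y\}$. After $\bar x$, use the block $\{y\}$.

To make cf2 follow this plan, we need a path from $\bar y$ back to $y$ which is present after $x$, and absent after $\bar x$. A switch $h$ with $\tar(h)=\{y,\bar y\}$ and $\off(h)=\{y,\bar y,\bar x\}$ provides it.
\end{example}

This works for all blocks of a plan at once.

\begin{theorem}\label{thm:cf2}
$\cS\in\Sigma_{\cft}$ iff there is an irreflexive relation $R$ on $A$ such that $\cS$ is the result of an exhaustive plan in $(A,R)$. In this case, $|A|\cdot|\cS|$ hidden arguments suffice.
\end{theorem}

\begin{proof}
(A) Necessity.

Let $\cft(F)=\cS$, and take a plan in $F$ as in Corollary \ref{cor:eval} (1). Let $R$ be the attack relation of $F|A$. It is irreflexive, as all members are conflict-free.

By Fact \ref{fact:plan} (4), all elements of $B_\nu-A$ attack themselves. So $B_\nu$ and $B_\nu\cap A$ have the same naive sets. Intersect all $X_\nu$ and $B_\nu$ with $A$. If $B_\nu\cap A=\emptyset$, then $\nu$ has a single child, which now has the same open and accepted arguments as $\nu$, and we merge the two. All other $B_\nu\cap A$ are blocks of $X_\nu\cap A$. This gives an exhaustive plan in $(A,R)$ with result $\cS$.

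(B) The construction.

Let $R$ and the plan be given. For every inner node $\nu$, add a switch $h_\nu$ with
\[\tar(h_\nu):=B_\nu,\qquad
\off(h_\nu):=B_\nu\cup\bigcup\{B_\mu-Y_\nu:\ \mu\text{ strictly above }\nu\}.\]
Call the resulting framework $F$. The plan has $|\cS|$ leaves by Fact \ref{fact:plan} (2), and at most $|A|$ inner nodes on each branch, so the bound holds.

(C) Representation.

Keep the tree and the sets $Y_\nu$, and put
\[X'_\nu:=X_\nu\cup\{h_\rho:\rho\text{ an inner node below }\nu\},\qquad B'_\nu:=B_\nu\cup\{h_\nu\}.\]
We show that this is a plan in $F$. At the root, $X'_\nu$ contains all arguments. Let $\nu$ be an inner node.

(C.1) $B'_\nu$ is a block of $X'_\nu$. No element of $X_\nu-B_\nu$ attacks $B_\nu$. None attacks $h_\nu$, since $\off(h_\nu)-B_\nu$ lies in earlier blocks. If $\rho$ is strictly below $\nu$, then $h_\rho$ attacks only itself and $B_\rho$, which is disjoint from $B_\nu$.

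(C.2) $B'_\nu$ is strongly connected, as $h_\nu$ and each element of $B_\nu$ attack each other. It has the same naive sets as $B_\nu$.

(C.3) Let $\nu'$ be the child for the naive set $T$, and $\rho$ an inner node strictly below $\nu$. Then $\off(h_\rho)\cap B_\nu=B_\nu-Y_\rho$. So $T$ attacks $h_\rho$ iff $T\not\subseteq Y_\rho\cap B_\nu$. Both $T$ and $Y_\rho\cap B_\nu$ are naive sets of $B_\nu$, so this holds iff they differ, i.e.\ iff $\rho$ is not below $\nu'$. Hence $X'_{\nu'}=X'_\nu-(B'_\nu\cup T^+)$ in $F$.

The new plan is exhaustive and has strongly connected blocks. By Corollary \ref{cor:eval} (1), $\cft(F)=\cS$.
\end{proof}

\subsection{Results on resolution-based grounded semantics}

Here, switches cannot hold a block together, since a tree block has no self-attacks. But they can stop the evaluation wherever we wish.

\begin{theorem}\label{thm:res}
$\cS\in\Sigma_{\grd^*}$ iff there is an irreflexive relation $R$ on $A$ such that $\cS$ is the result of a tree plan in $(A,R)$. In this case, $|\cS|$ hidden arguments suffice.
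\end{theorem}

\begin{proof}
(A) Necessity.

Let $\grd^*(F)=\cS$, and take a plan as in Corollary \ref{cor:eval} (2). By Fact \ref{fact:plan} (4), all its blocks are subsets of $A$. Intersecting all $X_\nu$ with $A$ gives a tree plan in $F|A$ with result $\cS$. As before, $F|A$ has no self-attacks.

(B) The construction.

Let $R$ and the plan be given. For every leaf $\lambda$, add a switch $h_\lambda$ with
\[\tar(h_\lambda):=X_\lambda,\qquad\off(h_\lambda):=A-Y_\lambda.\]
Call the resulting framework $F$.

(C) Representation.

Keep the tree, the blocks, and the sets $Y_\nu$, and put
\[X'_\nu:=X_\nu\cup\{h_\lambda:\lambda\text{ a leaf below }\nu\}.\]
$Y_\nu$ attacks $h_\lambda$ iff $Y_\nu\not\subseteq Y_\lambda$. By Fact \ref{fact:plan} (2), this holds iff $\lambda$ is not below $\nu$. So the $X'_\nu$ obey the rule for open arguments in $F$.

If $\lambda$ is below the inner node $\nu$, then $X_\lambda\cap B_\nu=\emptyset$, so $h_\lambda$ does not attack $B_\nu$. Thus $B_\nu$ is a tree block of $X'_\nu$, and we have a tree plan in $F$.

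At a leaf $\lambda$, the switch $h_\lambda$ attacks all of $X'_\lambda=X_\lambda\cup\{h_\lambda\}$. So it belongs to every block of $X'_\lambda$, and none of these is a tree block. By Corollary \ref{cor:eval} (2), $\grd^*(F)=\cS$.
\end{proof}

\begin{example}
Consider a plan in some irreflexive $(A,R)$ with result $\{\{a\},\{b\},\{c\}\}$. Every member meets the first block in a naive set, so this block is $\{a,b,c\}$, and any two of its elements are adjacent. This is allowed in Theorem \ref{thm:cf2}, but not in Theorem \ref{thm:res}. So the family is in $\Sigma_{\cft}$, and not in $\Sigma_{\grd^*}$.
\end{example}

\subsection{Results on complete semantics}

\begin{definition}
Let $G=(A,R)$ and $U\subseteq W\subseteq A$. $U$ \emph{generates} $W$ in $G$ iff $W-U$ can be listed as $a_1,\dots,a_k$ so that $U\cup\{a_1,\dots,a_{i-1}\}$ defends $a_i$ in $G$, for every $i$.
\end{definition}

\begin{proposition}\label{prop:com}
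$\cS\in\Sigma_{\com}$ iff $\cS$ has a least member, and there is a framework $G=(A,R)$ such that

(C1) every member is admissible in $G$,

(C2) if $E,E'\in\cS$ and $E\cup E'$ is conflict-free in $G$, then there is a least member $E\vee E'$ containing $E\cup E'$, and $E\cup E'$ generates it in $G$.
\end{proposition}

\begin{proof}
(A) Necessity.

Let $\com(F)=\cS$ and $G:=F|A$. The least member is $\grd(F)$. If $X\subseteq A$ defends $a\in A$ in $F$, it does so in $G$, which gives (C1).

For (C2), note that $E\cup E'$ is admissible in $F$. Add defended arguments one at a time, as long as possible. By Fact \ref{fact:dung} (1), we end with a complete extension $W$. By induction along the way, $W$ is contained in every complete extension which contains $E\cup E'$. As $W\subseteq A$, every step is also a defence in $G$.

(B) The construction.

Let $O$ be the least member. For $Z\subseteq A$, put
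\[g(Z):=O\cup\bigcup\{E\vee E':\ E,E'\in\cS,\ E\cup E'\subseteq Z,\ E\cup E'\text{ conflict-free}\}.\]
For every $Z\subseteq A$, add to $G$ a switch $h_Z$ with $\off(h_Z):=A-Z$ and $\tar(h_Z):=A-g(Z)$. Call the resulting framework $F$.

(C) Representation.

A set $X\subseteq A$ fails to attack $h_Z$ iff $X\subseteq Z$. So $X$ attacks all switches which attack $a\in A$ iff $a\in g(Z)$ for all $Z\supseteq X$. As $g$ is monotone, this means $a\in g(X)$. With Fact \ref{fact:switch}, we see that $\com(F)$ consists of the conflict-free $X\subseteq A$ with
\[X=\Gamma_G(X)\cap g(X).\tag{$*$}\]

Case 1: $X\in\cS$. Then $g(X)=X$, and $(*)$ follows from (C1).

Case 2: $X$ is conflict-free and satisfies $(*)$. We show $X\in\cS$.

The elements of $O$ are compatible with all of $A$, hence unattacked in $G$. So $O\subseteq X$ by $(*)$. Let $E,E'\subseteq X$ be members. Then $E\vee E'\subseteq g(X)$. By (C2), $(*)$, and induction along the generating list, $E\vee E'\subseteq X$.

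Thus there is a greatest member $M$ contained in $X$. It follows that $X\subseteq g(X)\subseteq M\subseteq X$.
\end{proof}

Unlike the previous two, this construction is exponential. No other construction can be polynomial, so one cannot show membership in NP by guessing a framework.

\begin{fact}\label{fact:size}
For all large $n$, there is $\cS\in\Sigma_{\com}$ with $|A|=2n$ and $|\cS|=n+1$, such that every $F$ with $\com(F)=\cS$ has at least $2^{n^{1/3}}$ arguments.
\end{fact}

\begin{proof}
Let $p:=n^{-1/3}$ and $t:=\lfloor n^{1/3}\rfloor$. Choose random sets $E_1,\dots,E_n$ of literals over $n$ variables. Independently for each set and variable, take the positive literal with probability $p/2$, the negative one with probability $p/2$, and otherwise neither. Consider these properties:

(a) For $i\ne j$, $E_i\cup E_j$ contains complementary literals.

(b) Any two literals on different variables lie together in some $E_i$.

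(c) If $T$ is a set of at most $t$ literals and $a\notin T$ is a literal, then some $E_i$ contains $a$ and is disjoint from $T$.

(d) No $E_i$ has $n$ elements.

In (c), a given $E_i$ succeeds with probability at least $(p/2)(1-tp/2)\ge p/4$. So the four failure probabilities are at most
\[n^2(1-p^2/2)^n,\quad 4n^2(1-p^2/4)^n,\quad (2n+1)^{t+1}(1-p/4)^n,\quad np^n.\]
All tend to 0. Fix sets satisfying (a)--(d), and let $\cS:=\{\emptyset,E_1,\dots,E_n\}$. If complementary literals attack each other, (C1) and (C2) hold by (a). So $\cS\in\Sigma_{\com}$.

Let $\com(F)=\cS$, and let $X$ be one of the $2^n$ sets containing exactly one literal for each variable. $X$ is conflict-free by (b), and not admissible by (d). So some $a\in X$ has an attacker $h\notin X^+$. Let $T_h$ be the set of literals attacking $h$. Then $X\cap T_h=\emptyset$, and every $E_i$ containing $a$ meets $T_h$. By (c), $|T_h|\ge t+1$. So the same $h$ serves for at most $2^{n-t-1}$ sets $X$, and $F$ has at least $2^{t+1}$ arguments.
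\end{proof}

\section{Translation to decision problems}

\subsection{Introduction}

From now on, $\cS$ is given as input by listing its members.

\begin{fact}\label{fact:np}
Deciding $\cS\in\Sigma_\sigma$ is in NP for $\sigma=\cft,\grd^*,\com$.
\end{fact}

\begin{proof}
For cf2 and $\grd^*$, guess $R$ and a plan with $|\cS|$ leaves and depth at most $|A|$. The only non-trivial check is that the children of a node cover all naive sets of its block. The maximal independent sets of a graph can be listed with polynomial delay \cite{TIAS77}, and we may reject as soon as more than $|\cS|$ have appeared.

For com, guess $R$. Since defence is monotone, generation can be tested greedily.
\end{proof}

We reduce from two NP-complete problems \cite{GJ79}: 3-colourability of graphs, and satisfiability of a non-empty set of clauses, each with three literals on distinct variables. We write $\bar\ell$ for the complement of the literal $\ell$.

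\subsection{Hardness for cf2 semantics}

In Example \ref{ex:two}, the direction of one attack allowed us to exclude $\{\bar x,\bar y\}$. We now let different clauses compete for these directions.

\begin{lemma}\label{lem:hardcf2}
Deciding $\cS\in\Sigma_{\cft}$ is NP-hard, even if all members have 4 elements.
\end{lemma}

\begin{proof}
(1) The construction.

We may assume that no two clauses have the same set of variables. For this, replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by $\ell_1\vee\ell_2\vee z$ and $\ell_1\vee\ell_3\vee\bar z$, with a new variable $z$. This preserves satisfiability and unsatisfiability.

The arguments are the literals, and a new $g_C$ for each clause $C$. The members \emph{belonging to $C$} are the sets $\{g_C\}\cup\alpha$, where $\alpha$ is one of the seven assignments to the variables of $C$ which satisfy $C$, written as a set of three literals. $\cS$ consists of all these sets.

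Note that $g_C$ is compatible with all six literals on the variables of $C$. Any two of these on different variables are compatible, too.

(2) Suppose the formula is satisfiable, and fix a satisfying assignment. Let $R$ consist of
\begin{itemize}
\item $g_C\to g_{C'}$, for $C\ne C'$,
\item $g_C\to\ell$, if the variable of $\ell$ does not occur in $C$,
\item $\ell\to\bar\ell$, if $\ell$ is true.
\end{itemize}
Take the set of all $g_C$ as first block. Its naive sets are the singletons. After $g_C$, exactly the six literals on the variables of $C$ are open.

Write $C=\ell_1\vee\ell_2\vee\ell_3$ with $\ell_3$ true. Use the block $\{\ell_1,\bar\ell_1\}$, and then $\{\ell_2,\bar\ell_2\}$. If $\bar\ell_1$ and $\bar\ell_2$ were accepted, use the block $\{\ell_3\}$, which removes $\bar\ell_3$. Otherwise, use $\{\ell_3,\bar\ell_3\}$. This plan is exhaustive, with result $\cS$, and Theorem \ref{thm:cf2} applies.

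(3) Suppose $\cS\in\Sigma_{\cft}$, and take $R$ and a plan as in Theorem \ref{thm:cf2}.

Let $x$ be a variable, and $E$ a member containing $x$. By exhaustiveness and Fact \ref{fact:plan} (3), $\bar x$ is adjacent to an element of $E$. It is compatible with all elements other than $x$, so $x$ and $\bar x$ are adjacent. Thus, for each variable, we can choose a literal which attacks its complement. Make these literals true.

Assume $C=\ell_1\vee\ell_2\vee\ell_3$ is false. Then $\bar\ell_i\to\ell_i$ for all $i$. The set $N:=\{g_C,\bar\ell_1,\bar\ell_2,\bar\ell_3\}$ is conflict-free, and is not a member. Replacing $\bar\ell_i$ by $\ell_i$ in $N$ gives a member $E_i$.

Choose a node $\nu$ with $Y_\nu\subseteq N$, none of whose children has this property. It is not a leaf, since no member is contained in $N$.

Consider any $i$ with $\bar\ell_i\notin Y_\nu$. Then $Y_\nu\subseteq E_i$. By Fact \ref{fact:plan} (1) and (2), $\nu$ has a child with accepted set $Y_\nu\cup(E_i\cap B_\nu)$. This set is not contained in $N$, so $\ell_i\in B_\nu$. As $N$ is conflict-free, Fact \ref{fact:plan} (3) gives $\bar\ell_i\in X_\nu$. As $\bar\ell_i\to\ell_i$, it follows that $\bar\ell_i\in B_\nu$.

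So all three $\bar\ell_i$ are in $Y_\nu\cup B_\nu$. Extend $N\cap B_\nu$ to a naive set of $B_\nu$, and continue to a leaf. We obtain a member containing $\bar\ell_1,\bar\ell_2,\bar\ell_3$. It must belong to $C$, since no other clause has the same variables, a contradiction.
\end{proof}

\subsection{Hardness for resolution-based grounded semantics}

Two members can only be separated by a mutual attack. We offer each clause three ways to do this, and make inconsistent choices wait for each other.

\begin{lemma}\label{lem:hardres}
Deciding $\cS\in\Sigma_{\grd^*}$ is NP-hard.
\end{lemma}

\begin{proof}
(1) The construction.

For each clause $C$, take a set $O_C$ of three arguments, the \emph{occurrences} of its literals, and two more arguments $d_C,k_C$. Let $D$ be the set of all $d_C$. Take two further arguments $k_0,k_1$. Two occurrences are \emph{complementary} iff their literals are.

Let $r$ be the number of clauses, plus the number of unordered pairs of complementary occurrences, plus 2. Let $m$ be the least even number with $2^{m-1}\ge r$, so $2^m\le 8r$. Take \emph{selectors} $s_j^0,s_j^1$ for $1\le j\le m$. A \emph{context} is a set $\{s_1^{e_1},\dots,s_m^{e_m}\}$. It is even or odd, according to $e_1+\dots+e_m$.

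Reserve the following distinct even contexts: $Q_0$ with all $e_j=0$, $Q_1$ with all $e_j=1$, one $Q_C$ for each clause, and one $Q_{ab}$ for each complementary pair $\{a,b\}$. The members of $\cS$ are
\begin{itemize}
\item[(a)] $Q_i\cup\{k_i\}\cup D$, for $i=0,1$,
\item[(b)] $Q_C\cup\{k_C\}\cup O_C$ and $Q_C\cup\{k_C,d_C\}$, for each clause $C$,
\item[(c)] $Q_{ab}\cup\{a,b\}$, for each complementary pair,
\item[(d)] all contexts which are not reserved, in particular all odd ones.
\end{itemize}
This family has polynomial size. By (a), each $d_C$ is compatible with all selectors.

(2) Suppose the formula is satisfiable. Fix a satisfying assignment, and choose in each clause a true occurrence $a_C$. Let $R$ consist of
\begin{itemize}
\item $s_j^0\to s_j^1$ and $s_j^1\to s_j^0$,
\item $s\to k_i$, if $i$ is $0$, $1$, or a clause, and $s$ is a selector outside $Q_i$,
\item $k_0\to a$ and $k_1\to a$ for all occurrences $a$, and $k_C\to a$ for all occurrences $a\notin O_C$,
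\item $a_C\to d_C$ and $d_C\to a_C$,
\item $b\to d_C$, if $b$ is complementary to $a_C$.
\end{itemize}
Begin with the tree blocks $\{s_j^0,s_j^1\}$, for $j=1,\dots,m$. This leads to one node for each context $Q$. There, all occurrences and all of $D$ are open, and $k_i$ is open iff $Q=Q_i$.

Case (a), $Q=Q_0$ or $Q=Q_1$. Use the block $\{k_i\}$, which removes all occurrences. Then use the blocks $\{d_C\}$, one after the other.

Case (b), $Q=Q_C$. Use $\{k_C\}$, which removes all occurrences outside $O_C$, and hence all those complementary to $a_C$. Now $\{a_C,d_C\}$ is a tree block. After $d_C$, stop. After $a_C$, the other two elements of $O_C$ are open and have no open attackers. Use them as singleton blocks, and stop.

Case (c), $Q=Q_{ab}$. One of the two occurrences is false, say $b$. It was not chosen, so it has no open attacker, and we use $\{b\}$. The only attacker which $a$ can have, apart from the $k_i$, is $d_C$ in case $a=a_C$. But then $b$ has removed $d_C$. Use $\{a\}$, and stop.

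Case (d), $Q$ is not reserved. Stop.

This is a tree plan with result $\cS$, and Theorem \ref{thm:res} applies.

(3) Suppose $\cS\in\Sigma_{\grd^*}$, and take $R$ and a plan as in Theorem \ref{thm:res}.

Fix $C$, and consider the last common ancestor of the leaves of the two members in (b). These members meet its block in distinct naive sets. So their union contains an attack inside a tree block, which is therefore mutual. The only pairs in this union which can clash consist of $d_C$ and an element of $O_C$. Thus we can choose $a_C\in O_C$ with $d_C\to a_C$.

It suffices to show that no two chosen occurrences are complementary. Assume $a$ and $b$ are. On the branch to $Q_{ab}\cup\{a,b\}$, let $\nu$ be the first node whose block meets $\{a,b\}$. By symmetry, let $a=a_C\in B_\nu$.

Then $Y_\nu\subseteq Q_{ab}$. As $d_C$ is adjacent to no selector, $d_C\in X_\nu$ by Fact \ref{fact:plan} (3). As $d_C\to a$, we have $d_C\in B_\nu$.

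Case 1: $Y_\nu=Q_{ab}$. By Fact \ref{fact:plan} (4), some member contains $Q_{ab}\cup\{d_C\}$. There is no such member.

Case 2: some selector in $Q_{ab}$ is not in $Y_\nu$. Replacing it by its partner gives an odd context $Q\supseteq Y_\nu$. This is a member, so $Q\cap B_\nu$ is a naive set of $B_\nu$, by Fact \ref{fact:plan} (1) and (2). But $d_C$ can be added to it without conflict, a contradiction.
\end{proof}

\subsection{Hardness for complete semantics}

Here the choice lies in the order in which $E\vee E'$ is generated. It first appears when two elements have to be added.

\begin{lemma}\label{lem:hardcom}
Deciding $\cS\in\Sigma_{\com}$ is NP-hard, even if all members have at most 4 elements.
\end{lemma}

\begin{proof}
(1) The construction.

Let a graph be given. The arguments are its vertices, $b_1,b_2,b_3,s,t$, one $w_p$ for each vertex $p$, and $u_\gamma,v_\gamma$ for each pair $\gamma=(\{p,q\},i)$ of an edge and a colour $i\in\{1,2,3\}$. The members are
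\begin{itemize}
\item $\emptyset$ and $B:=\{b_1,b_2,b_3\}$,
\item for each vertex $p$, the sets $B\cup\{w_p\}$ and $\{p,w_p\}$,
\item for each $\gamma=(\{p,q\},i)$, the sets
\[\{u_\gamma\},\quad\{v_\gamma\},\quad J_\gamma:=\{u_\gamma,v_\gamma,p,q\},\quad\{u_\gamma,b_i,s\},\quad\{v_\gamma,b_i,t\}.\]
\end{itemize}
We call $p$, respectively $\gamma$, the \emph{index} of these members.

(2) Suppose $\cS\in\Sigma_{\com}$, and let $R$ satisfy (C1) and (C2).

No member contains $B\cup\{p,w_p\}$, so this set is not conflict-free, by (C2). As $w_p$ is compatible with $p$ and all $b_i$, the vertex $p$ is adjacent to some $b_i$. As $B$ is admissible, some element of $B$ attacks $p$. Choose $\chi(p)$ with $b_{\chi(p)}\to p$.

Assume $\chi(p)=\chi(q)=i$ for an edge $\{p,q\}$, and let $\gamma=(\{p,q\},i)$. The set $\{u_\gamma,v_\gamma\}$ is conflict-free, and $J_\gamma$ is the only member containing it. By (C2), it defends $p$ or $q$, so it attacks $b_i$. But both its elements are compatible with $b_i$, a contradiction. So $\chi$ is a proper colouring.

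(3) Suppose $\chi$ is a proper colouring. Let $R$ consist of all ordered pairs of clashing arguments, except the pairs $(b_i,p)$ with $p$ a vertex and $i\ne\chi(p)$.

(3.1) Condition (C1). Members are conflict-free. The only non-mutual attacks are $p\to b_i$ with $i\ne\chi(p)$. Every member containing $b_i$ contains $b_{\chi(p)}$, $s$, or $t$, and each of these attacks $p$.

(3.2) Condition (C2). This is trivial for comparable members. Any two clashing arguments are adjacent, so we look for incomparable members whose union contains no clash.

Members with different indices clash through their arguments $w_p,u_\gamma,v_\gamma$. The member $\{p,w_p\}$ clashes with $B$ and with $B\cup\{w_p\}$. A member with index $\gamma=(\{p,q\},i)$ clashes with $B$, as $u_\gamma$ and $v_\gamma$ clash with $b_j$ for $j\ne i$. Finally, $s$ clashes with $v_\gamma$, and $t$ with $u_\gamma$. So the only pairs left are $\{u_\gamma\},\{v_\gamma\}$, and the only member containing their union is $J_\gamma$.

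Let $\gamma=(\{p,q\},i)$, where without loss of generality $\chi(p)\ne i$. Every argument outside $J_\gamma\cup\{b_i\}$ clashes with $u_\gamma$ or $v_\gamma$, and is attacked by it. As $b_i$ does not attack $p$, the set $\{u_\gamma,v_\gamma\}$ defends $p$. As $p$ attacks $b_i$, the set $\{u_\gamma,v_\gamma,p\}$ defends $q$. So $\{u_\gamma,v_\gamma\}$ generates $J_\gamma$, and Proposition \ref{prop:com} applies.
\end{proof}

\begin{fact}\label{fact:three}
If all members have at most 3 elements, $\cS\in\Sigma_{\com}$ can be decided in polynomial time.
\end{fact}

\begin{proof}
First check that there is a least member. Take a Boolean variable $r(x,y)$, meaning $x\to y$, for each clashing pair, and let $r(x,y)$ be false for compatible pairs.

If $E,E'$ are incomparable, then $|E\cup E'|\ge2$. So a least member containing $E\cup E'$ always has at most one additional element. Thus (C1) and (C2) amount to the following clauses, where $b$ ranges over $A$:
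\begin{itemize}
\item $r(b,a)\Rightarrow\bigvee_{x\in E}r(x,b)$, for $a\in E\in\cS$,
\item $\bigvee_{x,y\in E\cup E'}r(x,y)$, if there is no least member containing $E\cup E'$,
\item $r(b,a)\Rightarrow\bigvee_{x\in E\cup E'}r(x,b)$, if there is one, and $a$ is its additional element.
\end{itemize}
Each clause has at most one negative literal. After negating all variables, this is an instance of Horn satisfiability.
\end{proof}

\begin{theorem}
For each of $\sigma=\cft,\grd^*,\com$, deciding $\cS\in\Sigma_\sigma$ is NP-complete. For cf2 and com, this holds already for members with at most 4 elements. For com, the bound 4 is optimal unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

This follows from Facts \ref{fact:np} and \ref{fact:three}, and Lemmas \ref{lem:hardcf2}, \ref{lem:hardres}, and \ref{lem:hardcom}.

We do not know whether the bound 4 is optimal for cf2, nor whether the problem for $\grd^*$ stays hard for members of bounded size.

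\begin{thebibliography}{DDLW15}

\bibitem[BDG11]{BDG11} P. Baroni, P. E. Dunne, M. Giacomin, On the resolution-based family of abstract argumentation semantics and its grounded instance, \emph{Artificial Intelligence} 175 (2011), 791--813.

\bibitem[BGG05]{BGG05} P. Baroni, M. Giacomin, G. Guida, SCC-recursiveness: a general schema for argumentation semantics, \emph{Artificial Intelligence} 168 (2005), 162--210.

\bibitem[BGTV09]{BGTV09} G. Boella, D. M. Gabbay, L. van der Torre, S. Villata, Meta-argumentation modelling I: methodology and techniques, \emph{Studia Logica} 93 (2009), 297--355.

\bibitem[BS15]{BS15} R. Baumann, H. Strass, Open problems in abstract argumentation, in: \emph{Advances in Knowledge Representation, Logic Programming, and Abstract Argumentation}, LNCS 9060, Springer, 2015, 325--339.

\bibitem[DDLW15]{DDLW15} P. E. Dunne, W. Dvo\v{r}\'ak, T. Linsbichler, S. Woltran, Characteristics of multiple viewpoints in abstract argumentation, \emph{Artificial Intelligence} 228 (2015), 153--178.

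\bibitem[DLOW14]{DLOW14} W. Dvo\v{r}\'ak, T. Linsbichler, E. Oikarinen, S. Woltran, Resolution-based grounded semantics revisited, in: \emph{Proc.\ COMMA 2014}, IOS Press, 269--280.

\bibitem[Dun95]{Dun95} P. M. Dung, On the acceptability of arguments and its fundamental role in nonmonotonic reasoning, logic programming and $n$-person games, \emph{Artificial Intelligence} 77 (1995), 321--357.

\bibitem[GJ79]{GJ79} M. R. Garey, D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem[GS08]{GS08} D. M. Gabbay, K. Schlechta, Reactive preferential structures and nonmonotonic consequence, arXiv preprint, August 2008.

\bibitem[Lin18]{Lin18} T. Linsbichler, Characteristics of multiple viewpoints in abstract argumentation under complete semantics, DBAI technical report, TU Wien, 2018.

\bibitem[LPS16]{LPS16} T. Linsbichler, J. P\"uhrer, H. Strass, Characterizing realizability in abstract argumentation, arXiv:1603.09545, 2016.

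\bibitem[TIAS77]{TIAS77} S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa, A new algorithm for generating all the maximal independent sets, \emph{SIAM Journal on Computing} 6 (1977), 505--517.

\end{thebibliography}

\end{document}
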